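\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\N{{\mathbf N}}\def\Z{{\mathbf Z}}\def\Q{{\mathbf Q}}\def\R{{\mathbf R}}
\def\C{{\mathbf C}}\def\A{{\mathbf A}}\def\PP{{\mathbf P}}\def\bK{{\mathbf K}}
\def\cB{\mathcal{B}}\def\cD{\mathcal{D}}\def\cH{\mathcal{H}}\def\cJ{\mathcal{J}}
\def\cM{\mathcal{M}}\def\cN{\mathcal{N}}\def\cO{\mathcal{O}}\def\cV{\mathcal{V}}
\def\fra{\mathfrak{a}}\def\frb{\mathfrak{b}}\def\frc{\mathfrak{c}}\def\frm{\mathfrak{m}}
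\def\de{\partial}\def\eps{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Multiplier ideals and $V$-filtrations on normal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F10, 14F18, 14B05}

\begin{abstract}
By a theorem of Dirks, the $V$-filtrations on the intersection complex of a singular variety recover the multiplier modules of all ideals. We extend this to multiplier modules twisted by a rational power of any fractional ideal. This gives the Budur--Musta\c{t}\u{a}--Saito formula for the multiplier ideals of every normal pair with finitely generated anticanonical algebra.

For an arbitrary normal affine pair $(X,\Delta)$, we determine when a formula of this kind exists. The multiplier ideals of de Fernex and Hacon are induced by the $V$-filtrations of a single $\mathcal D$-module if and only if the nef envelope of $-(K_X+\Delta)$ is an $\mathbf R$-Cartier b-divisor. The module can be taken to be a pure Hodge module if and only if the envelope is $\mathbf Q$-Cartier. For one fixed ideal, a Hodge module exists if and only if the jumping numbers are rational and discrete.
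\end{abstract}

\maketitle

\section{Introduction}

The $V$-filtration of Kashiwara and Malgrange \cite{Kas83,Mal83} assigns an order of vanishing to the sections of a $\cD$-module. On the structure sheaf of a smooth variety, it is the filtration by multiplier ideals. This was proved by Budur and Saito \cite{BS05} for hypersurfaces and by Budur, Musta\c{t}\u{a} and Saito \cite{BMS06} for arbitrary ideals.

Dirks extended the result to singular varieties. As the question is local, let $X$ be a reduced and irreducible affine complex variety of dimension $n\geq 1$, closed in a smooth affine variety $Y$. Let $f_1,\dots,f_r\in\cO(Y)$ generate a non-zero ideal $\fra\subseteq\cO_X$, and let $\Gamma\colon Y\to Y\times\A^r_t$ be their graph. If $(\cM,F)$ is the filtered right $\cD_Y$-module underlying ${\rm IC}^H_X$, then \cite[Thm.~1.1]{Dir25} states that
\begin{equation}\label{eq-Dirks}
\cJ(\omega_X,\fra^{\lambda-\eps})=F_{-n}V^\lambda\Gamma_+\cM\qquad\text{for }\lambda>0\text{ and }0<\eps\ll1.
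\end{equation}
As in the smooth case, one $\cD$-module serves for all ideals $\fra$. The associated $b$-functions are studied further in \cite{DP26}.

The left side of \eqref{eq-Dirks} is a multiplier \emph{module}. It can be identified locally with a multiplier \emph{ideal} when $X$ is Gorenstein, but not in general. Multiplier ideals were defined on all normal varieties by de Fernex and Hacon \cite{dFH09}. For certain direct summands of polynomial rings, they are related in \cite{AHJ22} to a $V$-filtration built from the differential operators of $X$ itself. On smooth varieties, mixed multiplier ideals of several functions are described in \cite{DY26} by a multivariate $V$-filtration. In this paper we decide for which normal varieties the multiplier ideals come from a $\cD_Y$-module.

The first result generalizes \eqref{eq-Dirks} and needs no hypothesis on $X$. For a Hodge module $M$ with underlying filtered right $\cD_Y$-module $(\cM,F)$, we write $F_{\min}$ for the first non-zero step of the Hodge filtration.

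\begin{thm}\label{thm-twisted}
Let $\frb$ be a non-zero fractional ideal on $X$ and let $c\in\Q_{\geq0}$. There are a pure Hodge module $M$ with strict support $X$ and an isomorphism $F_{\min}\cM\cong\cJ(\omega_X,\frb^c)$ such that, for every non-zero ideal $\fra$ and every $\lambda>0$,
\[ \cJ(\omega_X,\frb^c\fra^{\lambda-\eps})=F_{\min}V^\lambda\Gamma_+\cM\qquad\text{for }0<\eps\ll1.\]
For $c=0$ one can take $M={\rm IC}^H_X$.
\end{thm}

Now let $X$ be normal and let $\Delta$ be an effective $\Q$-divisor. We do not assume that $K_X+\Delta$ is $\Q$-Cartier. The multiplier ideal $\cJ(X,\Delta,\fra^\lambda)$ is the largest of the ideals $\cJ_m(X,\Delta,\fra^\lambda)$ built from the fractional ideals
\[\frb_m=\cO_X(-m(K_X+\Delta)),\]
where $m$ runs over the positive integers with $m\Delta$ integral (see Section~\ref{sec-prelim}).

\begin{cor}\label{cor-normal}
For each $m$ there is a pure Hodge module $M_m$ with strict support $X$ such that $\cJ_m(X,\Delta,\fra^{\lambda-\eps})=F_{\min}V^\lambda\Gamma_+\cM_m$ for all $\fra\neq 0$, all $\lambda>0$ and $0<\eps\ll1$.

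If $\bigoplus_m\frb_m$ is finitely generated, then one Hodge module $M$ satisfies
\[\cJ(X,\Delta,\fra^{\lambda-\eps})=F_{\min}V^\lambda\Gamma_+\cM\]
for all $\fra$ and $\lambda$. This applies when $K_X+\Delta$ is $\Q$-Cartier and when $X$ is of klt type.
\end{cor}

Some hypothesis is needed in the second statement. The jumps of a $V$-filtration are discrete, and for a Hodge module they are rational. Jumping numbers on normal varieties can be irrational \cite{Urb12}, and they can accumulate \cite{WD26}. To find the exact hypothesis, we allow any $\cD$-module and any embedding of $\cJ(X,\Delta)$ into it.

\begin{defi}\label{defi-computes}
Let $\cM$ be a coherent right $\cD_Y$-module and let $\iota\colon\cJ(X,\Delta)\to\cM$ be $\cO_Y$-linear. The pair $(\cM,\iota)$ \emph{computes the multiplier ideals of $\fra$} if, for every choice of $f_1,\dots,f_r$ generating $\fra$, the module $\Gamma_+\cM$ has a $V$-filtration and, for all real $\lambda>0$,
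\[\cJ(X,\Delta,\fra^{\lambda-\eps})=\{h\in\cJ(X,\Delta)\mid\iota(h)\in V^\lambda\Gamma_+\cM\}\qquad\text{for }0<\eps\ll1.\]
The pair is \emph{of Hodge type} if $\cM$ underlies a pure Hodge module with strict support $X$ and $\iota$ takes values in $F_{\min}\cM$.
\end{defi}

For a prime divisor $E$ over $X$, put
\[\bK(E)=\inf_m\tfrac1m\ord_E(\frb_m).\]
These numbers are the coefficients of the pullbacks of $K_X+\Delta$ in the sense of \cite{dFH09}, and $-\bK$ is the \emph{nef envelope} $\Env_X(-K_X-\Delta)$ of \cite{BdFF12}. The envelope is called \emph{$\R$-Cartier} (resp.\ \emph{$\Q$-Cartier}) if there is an $\R$-divisor (resp.\ a $\Q$-divisor) $G$ on some resolution of $X$ such that $\bK(E)=\ord_E(G)$ for all $E$. Our main theorem is as follows.

\begin{thm}\label{thm-main}
Let $X$ be normal and let $\Delta$ be an effective $\Q$-divisor. The following are equivalent.
\begin{enumerate}
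\item Some pair $(\cM,\iota)$ computes the multiplier ideals of every non-zero ideal.
\item There is such a pair with $\cM$ regular holonomic.
\item $\Env_X(-K_X-\Delta)$ is $\R$-Cartier.
\end{enumerate}
Moreover, there is such a pair of Hodge type if and only if $\Env_X(-K_X-\Delta)$ is $\Q$-Cartier.
\end{thm}

In (1), the module is not assumed to be regular, or even holonomic. A pair of Hodge type exists on every numerically $\Q$-Gorenstein variety, and in particular on every normal surface. There are cones which admit a regular holonomic pair but none of Hodge type. There are also isolated singularities which admit no pair at all, although the jumping numbers of each ideal are discrete.

If the module may depend on the ideal, the evident obstructions are the only ones.

\begin{thm}\label{thm-oneIdeal}
Let $(X,\Delta)$ be as above and fix a non-zero ideal $\fra$. Some pair of Hodge type computes the multiplier ideals of $\fra$ if and only if the jumping numbers of $\cJ(X,\Delta,\fra^\bullet)$ are rational and have no accumulation point in $\R$.
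\end{thm}

\begin{rmk}
The proofs of Theorems~\ref{thm-main} and~\ref{thm-oneIdeal} apply without change when $(\frb_m)$ is any graded sequence of non-zero ideals. They therefore also characterize the asymptotic multiplier ideals on a smooth variety that come from a $\cD$-module.

We leave two questions open. We do not determine when the map $\iota$ in Theorem~\ref{thm-main} can be chosen onto $F_{\min}\cM$, as it is in Corollary~\ref{cor-normal}. We also do not treat a single ideal whose jumping numbers are discrete but irrational.
\end{rmk}

For a given $\fra$, the ideals $\cJ_m$ are the multiplier ideals of a general boundary \cite{dFH09}, but that boundary depends on $\fra$. We instead integrate over all members of a linear system, by means of a fibration $Z\to X$ whose fibers have volume comparable to $|\frb|^{-2c}$. The use of Fermat hypersurfaces in this construction follows the idea of van Geemen's half twists \cite{vG01}. The $V$-filtration on the direct image is then computed by integration by parts. This argument goes back to Koll\'ar \cite[Sec.~10]{Kol97}; see \cite{CDM24} for an analytic proof of the Budur--Saito theorem. For the converse in Theorem~\ref{thm-main}, we show that the envelope is determined on any resolution where $\cM$ has a good formal structure. Such resolutions exist by the theorem of Kedlaya and Mochizuki.

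\medskip
\noindent\textbf{Outline.} Section~\ref{sec-prelim} collects what we need on multiplier ideals, $V$-filtrations and Hodge modules. The theorems are proved in Section~\ref{sec-proofs}, and the examples mentioned above are given in Section~\ref{sec-examples}.

\section{Preliminaries}\label{sec-prelim}

Resolutions are always projective over $X$. We identify quasi-coherent sheaves on affine varieties with their modules of sections.

\subsection{Multiplier ideals and modules}

For a rational $n$-form $\eta$ and a prime divisor $E$ over $X$, put $A_E(\eta)=1+\ord_E(\eta)$. If $\pi\colon W\to X$ is a resolution and $A_W(E)$ is the log discrepancy of $E$ over $W$, then $A_E(\eta)=A_W(E)+\ord_E(\dv_W\eta)$. For an $\R$-divisor $G$ on $W$, define
\[\cJ(\omega_X,G,\fra^\lambda)=\{\eta\mid A_E(\eta)>\ord_E(G)+\lambda\ord_E(\fra)\text{ for all }E\}.\]
We omit $\fra^\lambda$ when $\lambda=0$. If $\fra\cO_W=\cO_W(-D)$, and $G$ and $D$ are supported on a common SNC divisor, this module is $\pi_*\omega_W(-\lfloor G+\lambda D\rfloor)$. For a fractional ideal $\frb$ with $\frb\cO_W=\cO_W(-B)$, we set $\cJ(\omega_X,\frb^c\fra^\lambda)=\cJ(\omega_X,cB,\fra^\lambda)$.

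Write $|\eta|^2$ for the measure defined by $\eta$, and $|\frb|^2=\sum|g_i|^2$ for chosen generators $g_i$ of $\frb$. Let $u=\prod h_k^{c_k}$ be a formal product of real powers of non-zero rational functions. Computing on a log resolution gives the usual analytic criterion:
\begin{equation}\label{eq-analytic}
\eta\in\cJ(\omega_X,cB-\dv u,\fra^\lambda)\iff|\eta|^2|u|^2|\frb|^{-2c}|\fra|^{-2\lambda}\text{ has locally finite mass on }X.
\end{equation}

Suppose now that $X$ is normal. Fix a rational $n$-form $\eta_0\neq0$ and take $K_X=\dv_X(\eta_0)$. Multiplication by $\eta_0$ identifies the ideals $\cJ_m(X,\Delta,\fra^\lambda)$ and $\cJ(X,\Delta,\fra^\lambda)$ with
\[J_m(\fra^\lambda)=\cJ(\omega_X,\frb_m^{1/m}\fra^\lambda)\qquad\text{and}\qquad J(\fra^\lambda)=\bigcup_mJ_m(\fra^\lambda),\]
and this can be taken as their definition (for $\Delta=0$, see \cite[Sec.~4]{dFH09}). We work with these modules of forms, and write $J$ for the case $\lambda=0$.

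We have $J_m\subseteq J_{km}$. Hence $J(\fra^\lambda)=J_m(\fra^\lambda)$ for sufficiently divisible $m$, depending on $\fra$ and $\lambda$. In particular, $J(\fra^{\lambda+\eps})=J(\fra^\lambda)$ for $0<\eps\ll1$. Skoda's theorem holds for each $J_m$, as its proof \cite[Sec.~9.6]{Laz04} uses only the Koszul complex and local vanishing. So if $\fra$ has $r$ generators, then
\begin{equation}\label{eq-Skoda}
J(\fra^\lambda)=\fra\cdot J(\fra^{\lambda-1})\qquad\text{for }\lambda\geq r.
\end{equation}

For a resolution $W$, let $\bK_W=\sum_{E\subseteq W}\bK(E)E$. This is an $\R$-divisor on $W$.

\begin{lem}\label{lem-envelope}
We have $\bK(E)\geq\ord_E(\bK_W)$ for all $E$ over $X$. If equality holds for all $E$, then $J(\fra^\lambda)=\cJ(\omega_X,\bK_W,\fra^\lambda)$ for all $\fra$ and all $\lambda\geq0$.
\end{lem}
\begin{proof}
For $0\neq b\in\frb_m$, the divisor $\Theta_b=\frac1m\dv_W(b)-\bK_W$ is effective. This gives the inequality and the inclusion $\subseteq$.

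Assume that equality holds, and let $0\neq\eta\in\cJ(\omega_X,\bK_W,\fra^\lambda)$. Replace $W$ by a log resolution of $\bK_W$, $\fra$ and $\dv_W\eta$. Then there is $\delta>0$ with
\[A_E(\eta)-\ord_E(\bK_W)-\lambda\ord_E(\fra)\geq\delta A_W(E)\qquad\text{for all }E.\]
Let $p\in W$ be a closed point. The hypothesis, applied to the order of vanishing at $p$, gives $m$ and $b\in\frb_m$ such that $\Theta_b$ has multiplicity less than $\delta$ at $p$, and hence on a neighborhood of $p$. By \cite[Prop.~9.5.13]{Laz04}, we have $\ord_E(\Theta_b)<\delta A_W(E)$ whenever the center of $E$ meets this neighborhood. Finitely many such neighborhoods cover $W$. If $m$ is a common multiple of the corresponding integers, then $\eta\in J_m(\fra^\lambda)$.
\end{proof}

The next lemma says that every divisor computes a jumping number.

\begin{lem}\label{lem-test}
Let $X$ be normal, let $W$ be a resolution, let $B$ be an $\R$-divisor on $W$ and let $E\subseteq W$ be a smooth prime divisor. Fix $0\neq g\in\cO(X)$ and a rational $n$-form $\eta_1\neq0$. There exist an ideal $\fra\subseteq(g)$ whose blow-up is $W$, an element $f\in\fra$ with $\ord_E(f)=\ord_E(\fra)>0$, a form $\eta\in\cO(X)\eta_1\cap\cJ(\omega_X,B)$ and a real number $\lambda>0$ such that
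\begin{equation}\label{eq-test}
A_{E'}(\eta)-\ord_{E'}(B)\geq\lambda\ord_{E'}(f)\quad\text{for all }E',\text{ with equality for }E'=E.
\end{equation}
In particular, for $\lambda'\geq 0$ we have $\eta\in\cJ(\omega_X,B,\fra^{\lambda'})$ if and only if $\lambda'<\lambda$.
\end{lem}
\begin{proof}
Choose an effective divisor $H$ not containing $E$ such that $H+B-E-\dv_W\eta_1$ is ample. Since $X$ is affine and $W\to X$ is birational, every divisor on $W$ is bounded above by the divisor of a non-zero element of $\cO(X)$. So we can choose $0\neq \eta\in\cO(X)\eta_1$ with
\[D:=\dv_W\eta+E-B-H\geq E+\dv_W(g).\]
The divisor $-D$ is ample. Choose $\mu>0$ such that $\ord_E(D)/\mu$ is rational, and approximate the other coefficients of $D/\mu$ from below. This gives an effective $\Q$-divisor $D'$ with the same support as $D$, such that $-D'$ is ample and $D-\mu D'$ is effective and does not contain $E$.

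Let $l>\mu$ be sufficiently divisible. Then $\fra=\Gamma(W,\cO_W(-lD'))$ is an ideal contained in $(g)$, and its blow-up is $W$. A general $f\in\fra$ has divisor $lD'+H'$ with $E+H'$ reduced and SNC. Put $\lambda=\mu/l<1$. The difference of the two sides of \eqref{eq-test} is
\[A_W(E')-\ord_{E'}(E+\lambda H')+\ord_{E'}(H+D-\mu D').\]
It is non-negative because $(W,E+H')$ is log canonical, and it vanishes for $E'=E$. If $\ord_{E'}(f)=0$, it is at least $A_W(E')>0$. Hence the left side of \eqref{eq-test} is always positive, that is, $\eta\in\cJ(\omega_X,B)$.
\end{proof}

\subsection{$V$-filtrations on $\cD$-modules}

We use the indexing of \cite{Dir25}, and allow complex exponents by ordering them by their real parts. See \cite{Kas83,Sab87,LM95} for the following facts.

Let $T_0\subseteq T$ be a smooth closed subvariety of a smooth variety, locally defined by coordinates $t_1,\dots,t_r$. Let $V^\bullet\cD_T$ be the filtration along $T_0$ and put $\theta=\sum t_i\de_{t_i}$. A coherent right $\cD_T$-module $\cB$ \emph{has a $V$-filtration} if each local section $\xi$ satisfies an equation
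\begin{equation}\label{eq-bfunction}
\xi\,b(\theta)=\xi P,\qquad 0\neq b\in\C[s],\quad P\in V^1\cD_T.
\end{equation}
It suffices to check this on generators, and it holds if $\cB$ is holonomic. The subsheaf $V^\lambda\cB$ consists of the sections for which $b$ can be chosen with all roots of real part at most $-\lambda$. This filtration is discrete and left-continuous. It is the only good filtration such that $\Gr^\lambda_V\cB$ is killed by a polynomial in $\theta$ whose roots have real part $-\lambda$. The functors $V^\lambda$ are exact.

Let $\cM$ be a right $\cD$-module on a smooth variety, let $f=(f_1,\dots,f_r)$ be regular functions, and assume that $\Gamma_+\cM$ has a $V$-filtration. We view $\cM$ inside $\Gamma_+\cM=\bigoplus_\alpha\cM\de_t^\alpha$, and for a section $\xi$ of $\cM$ we put
\[\nu_f(\xi)=\sup\{\lambda\mid\xi\in V^\lambda\Gamma_+\cM\}.\]
We need four standard properties.
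\begin{enumerate}[label=(V\arabic*)]
\item\label{V1} A $\cD$-linear map does not decrease $\nu_f$, and an injective one preserves it. A map which is an isomorphism outside $\{f=0\}$ preserves $\nu_f(\xi)$ whenever $\nu_f(\xi)>0$. Indeed, $V^{>0}$ vanishes on modules supported on $T_0$.

\item\label{V2} Let $i\colon T'\to T$ be a closed embedding of smooth varieties such that the scheme $T'\cap T_0$ is smooth. A section $\xi$ of a $\cD_{T'}$-module $\cB'$ satisfies \eqref{eq-bfunction} along $T'\cap T_0$ if and only if its image in $i_+\cB'$ does so along $T_0$, with the same $b$. One sees this in adapted coordinates by taking the component without normal derivatives. Consequently, $\nu_f$ is unchanged by closed embeddings and depends only on the ideal generated by the $f_i$.

\item\label{V3} Let $q$ be a projective morphism of smooth varieties and let $\cN$ be holonomic. Write $\xi\mapsto[\xi]$ for the natural map $q_*\cN\to\cH^0q_+\cN$. Then $\nu_f([\xi])\geq\nu_{f\circ q}(\xi)$. Indeed, the images of the $\cH^0q_+V^\lambda\Gamma_+\cN$ form a good filtration with the required eigenvalues, so they form the $V$-filtration.

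\item\label{V4} Let $r=1$, and let $\cN$ be a holonomic left module on which $f$ acts bijectively. We change sides using a local volume form. Then $\Gamma_+\cN=\cN[s]f^s$, and $V^\lambda$ is a $\cD[s]$-submodule. We have $\tau f^s\in V^\lambda$ if and only if $b(s)\tau f^s\in\cD[s]\tau f^{s+1}$ for some $b\neq0$ whose roots have real part at most $-\lambda$. For any $\tau$ we have $\tau f^{s+l}\in V^\lambda$ for $l\gg0$. If $\re\mu\geq\lambda$, then $s+\mu$ is injective on $\cN[s]f^s/V^\lambda$.
\end{enumerate}

For the blow-up of $\fra$ itself, there is an inequality in the direction opposite to \ref{V3}.

\begin{lem}\label{lem-blowup}
Let $\cM$ be a coherent $\cD_Y$-module supported on $X$ such that $\Gamma_+\cM$ has a $V$-filtration. Assume that $U_1=X\cap\{f_1\neq0\}$ is smooth, and that over $\{f_1\neq0\}$ the module $\cM$ is the direct image of $\omega_{U_1}\otimes\cV$ for an integrable connection $\cV$. Assume also that the blow-up of $\fra$ is smooth. Let $W_1$ be its chart on which $f_1$ generates $\fra$, and let $j\colon U_1\to W_1$ be the inclusion.

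If $\xi\in\cM$ restricts to a section $\xi_1$ of $\omega_{U_1}\otimes\cV$, then $\nu_{f_1}(\xi_1)\geq\nu_f(\xi)$, where the left side is computed in the $\cD_{W_1}$-module $j_*(\omega_{U_1}\otimes\cV)$.
\end{lem}
\begin{proof}
Let $T=Y\times\A^r_t$ and $T_1=Y\times\A^{r-1}_z\times\A^1_{t_1}$, and map $T_1$ to $T$ by $t_i=t_1z_i$ for $i\geq2$. The vector fields $t_i\de_{t_k}$ lift to vector fields tangent to $\{t_1=0\}$, and $\theta$ lifts to $t_1\de_{t_1}$. So $V^1\cD_T$ maps into $V^1\cD_{T_1}$. An equation \eqref{eq-bfunction} for $\xi$ therefore gives one with the same $b$, along $\{t_1=0\}$, in the $\cD_{T_1}$-module $(\Gamma_+\cM)[t_1^{-1}]$. This module is the direct image of $j_*(\omega_{U_1}\otimes\cV)$ under the closed embedding $W_1\to T_1$ given by $z_i=f_i/f_1$ and $t_1=f_1$. The claim follows from \ref{V2}.
\end{proof}

We next compute $\nu_f$ for a possibly irregular connection with normal crossing poles. Let $S$ be an SNC divisor on a smooth variety $W$, and let $\cV$ be an algebraic integrable connection on $W\setminus S$. Choose coordinates $x_i$ at a closed point $p\in W$ with $S=\{x_1\cdots x_k=0\}$, and put $E_j=\{x_j=0\}$. For $e\geq1$, let $R=\widehat{\cO}_{W,p}[x_1^{1/e},\dots,x_k^{1/e}]$.

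We say that $\cV$ \emph{splits at $p$} if, for some $e$, its pullback to $R[1/x_1\cdots x_k]$ is a direct sum of connections
\begin{equation}\label{eq-split}
R[1/x_1\cdots x_k]\otimes_\C H_\alpha,\qquad\nabla=d+d\phi_\alpha+\sum_{j=1}^k(c_{\alpha j}+N_{\alpha j})\frac{dx_j}{x_j}.
\end{equation}
Here $c_{\alpha j}\in\C$, and the $N_{\alpha j}$ are commuting nilpotent endomorphisms of a finite-dimensional vector space $H_\alpha$. The function $\phi_\alpha$ is either $0$, or a unit of $R$ times $x^{-m_\alpha}$ with $0\neq m_\alpha\in\frac1e\N^k$.

\begin{thm}[Kedlaya {\cite[Sec.~8]{Ked11}}, Mochizuki \cite{Moc11}]\label{thm-KM}
Let $\cV$ be an integrable connection on a smooth dense open subset $U\subseteq X$. There is a resolution $\pi\colon W\to X$ such that $S=\pi^{-1}(X\setminus U)$ is an SNC divisor and the pullback of $\cV$ splits at every point of $W$.
\end{thm}

These authors prove the existence of a \emph{good formal structure}, which also imposes a condition on the differences $\phi_\alpha-\phi_\beta$. For the normal form of the regular factors, see \cite[Sec.~4]{Ked10}.

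Call the summand $\alpha$ \emph{regular along $E_j$} if $\phi_\alpha$ has no pole along $x_j=0$. For a section $\sigma$ of $\cV$ with components $\sigma_\alpha$, put
\[o_j(\sigma_\alpha)=\ord_{x_j}(\sigma_\alpha)+\re c_{\alpha j}\in\R\cup\{\infty\}.\]

\begin{lem}\label{lem-SNC}
Assume that $\cV$ splits at $p$. Let $f=x_1^{a_1}\cdots x_k^{a_k}$ with $a_j\geq0$. Let $\eta$ be a top-degree form which is regular outside $S$, and view $\eta\otimes\sigma$ as a section of the direct image of $\omega_{W\setminus S}\otimes\cV$ to $W$. For $j$ with $a_j>0$, consider the condition
\[(*_j)\qquad A_{E_j}(\eta)+o_j(\sigma_\alpha)\geq\lambda a_j\quad\text{for all }\alpha\text{ regular along }E_j.\]
\begin{enumerate}
\item If $\nu_f(\eta\otimes\sigma)\geq\lambda$ at the generic point of $E_j$, then $(*_j)$ holds.
\item If $(*_j)$ holds whenever $a_j>0$, then $\nu_f(\eta\otimes\sigma)\geq\lambda$ near $p$.
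\end{enumerate}
\end{lem}
\begin{proof}
Write $\eta\otimes\sigma=dx\otimes\tau$. The left side of $(*_j)$ equals $\ord_{x_j}(\tau_\alpha)+1+\re c_{\alpha j}$. We consider one summand with $\tau_\alpha\neq0$ at a time, and omit $\alpha$ from the data in \eqref{eq-split}.

(1) Put $x=x_j$ and $a=a_j$. By \ref{V2} we may take $f=x^a$. By \ref{V4}, there is an equation $b(s)\tau f^s=P(s)\tau f^{s+1}$, where $P$ has coefficients in $\cO_{W,E_j}$ and the roots of $b$ have real part at most $-\lambda$. Let $L$ be the fraction field of $R/(x^{1/e})$. Then $\cO_{W,E_j}\subseteq L[[x]]$, and the same equation holds for $\tau_\alpha\in L((x^{1/e}))\otimes H$.

As the summand is regular along $E_j$, we have $\phi\in L[[x^{1/e}]]$. After the change of basis given by $\exp(\phi|_{x=0}-\phi)$, which does not affect orders, we have $\phi\in L$. Then $x\de_x$ acts on $x^\gamma(L\otimes H)[s]f^s$ as $\gamma+c_j+as+N_j$. The other coordinate derivations preserve this space and commute with $N_j$.

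Let $x^\beta v$ be the leading term of $\tau_\alpha$, and put $\Lambda=\beta+1+c_j+as+N_j$. Consider the series whose coefficients of $x^\beta,x^{\beta-1},x^{\beta-2},\dots$ all lie in $\Lambda\cdot(L\otimes H)[s]$. They form a set which is stable under $L[[x]]$, $s$ and all coordinate derivations, and which contains $\tau_\alpha f^{s+1}$. Thus $b(s)v\in\Lambda\cdot(L\otimes H)[s]$. With $s_0=-(\beta+1+c_j)/a$, this gives $b(s_0-N_j/a)v=0$. Since $N_j$ is nilpotent and $v\neq0$, we get $b(s_0)=0$. Hence $\beta+1+\re c_j\geq\lambda a$.

(2) Let $\rho$ be the finite cover of a neighborhood of $p$ obtained by adjoining the $x_j^{1/e}$. Pulling back by $\rho$ multiplies both sides of $(*_j)$ by $e$. The trace map sends $[\rho^*(\eta\otimes\sigma)]$ to $(\deg\rho)\,\eta\otimes\sigma$. So by \ref{V3} and \ref{V1} we may assume that $e=1$.

By faithful flatness, it suffices to show that each $\tau_\alpha f^s$ lies in $\widehat V=R\otimes V^\lambda$. This module is stable under $R$, $s$ and derivations, and $s+\mu$ is injective modulo $\widehat V$ for $\re\mu\geq\lambda$. Let
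\[\Sigma=\{\gamma\in\Z^k\mid x^\gamma Hf^s\subseteq\widehat V\},\]
so that $\Sigma+\N^k=\Sigma$. For $v\in H$ we have
\begin{equation}\label{eq-derivative}
x_j\de_{x_j}(x^\gamma vf^s)=\big(x_j\de_{x_j}(\phi)+\gamma_j+c_j+a_js+N_j\big)x^\gamma vf^s.
\end{equation}
Put $m=0$ if $\phi=0$. If $m_j>0$, then $x_j\de_{x_j}(\phi)$ is a unit times $x^{-m}$. So \eqref{eq-derivative} gives $\Sigma-m\subseteq\Sigma$.

Now suppose that $m_j=0$, $a_j>0$ and $\gamma+\mathbf e_j\in\Sigma$, where $\mathbf e_j$ is the $j$th basis vector. Apply $\de_{x_j}$ to $x^{\gamma+\mathbf e_j}vf^s$. The term involving $\de_{x_j}(\phi)$ lies in $\widehat V$, because $\gamma+\mathbf e_j-m\in\Sigma$. Therefore
\[(\gamma_j+1+c_j+a_js+N_j)x^\gamma Hf^s\subseteq\widehat V.\]
As $N_j$ is nilpotent, we get $\gamma\in\Sigma$ provided that $\gamma_j+1+\re c_j\geq\lambda a_j$.

Finally, let $\gamma$ be the vector of orders of $\tau_\alpha$, so that $\tau_\alpha\in x^\gamma R\otimes H$. By \ref{V4}, we have $\gamma+l(a_1,\dots,a_k)\in\Sigma$ for $l\gg0$. Using $\Sigma-m\subseteq\Sigma$ and $\Sigma+\N^k=\Sigma$, we can lower each coordinate with $m_j>0$ to $\gamma_j$. By $(*_j)$ and the previous paragraph, we can then lower each remaining coordinate to $\gamma_j$, one step at a time. So $\gamma\in\Sigma$.
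\end{proof}

Let $G$ be an $\R$-divisor supported on $S$. We say that $\sigma$ is \emph{bounded by $G$} if at every point there is a splitting \eqref{eq-split} with $o_j(\sigma_\alpha)\geq-\ord_{E_j}(G)$ whenever $\alpha$ is regular along $E_j$.

\begin{lem}\label{lem-pullback}
Let $\rho\colon W'\to W$ be a birational morphism of smooth varieties, and let $S'\supseteq\rho^{-1}(S)$ be an SNC divisor. If $\sigma$ is bounded by $G$ on $(W,S)$, then $\rho^*\sigma$ is bounded by $\rho^*G$ on $(W',S')$.
\end{lem}
\begin{proof}
At a point of $W'$ over $p$, write $x_j=u_j\prod_i(x_i')^{n_{ij}}$ for $j\leq k$, with units $u_j$. The pullback of $\phi_\alpha$ has the required form, with exponents $\sum_jn_{ij}m_{\alpha j}$. After the change of basis by the invertible matrix $\prod_ju_j^{-c_{\alpha j}-N_{\alpha j}}$, the pullback of \eqref{eq-split} is again a splitting, with $c'_{\alpha i}=\sum_jn_{ij}c_{\alpha j}$. If $\alpha$ is regular along $E_i'=\{x'_i=0\}$, then it is regular along each $E_j$ with $n_{ij}>0$. So for $\sigma_\alpha\neq0$ we get
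\[o'_i(\rho^*\sigma_\alpha)\geq\sum_jn_{ij}o_j(\sigma_\alpha)\geq-\ord_{E'_i}(\rho^*G).\qedhere\]
\end{proof}

\subsection{Hodge modules}\label{subsec-Hodge}

We use the following results of Saito \cite{Sai88,Sai91}. Let $q\colon Z\to Y$ be a projective morphism with image $X$, where $Z$ is smooth and irreducible of dimension $d$. Then $\cH^0q_+\omega_Z$ underlies a pure Hodge module of weight $d$. The map $\zeta\mapsto[\zeta]$ identifies $q_*\omega_Z$ with $F_{-d}\cH^0q_+\omega_Z$, and $F_{-d-1}=0$.

This Hodge module is a direct sum of modules with strict support. Let $M(q)$ be the summand with strict support $X$. As $q_*\omega_Z$ is torsion-free on $X$, it lies entirely in $M(q)$. If $Z\to X$ is birational, then $M(q)={\rm IC}^H_X$.

For any Hodge module, we have $F_{\min}\Gamma_+\cM=F_{\min}\cM$, and the $V$-filtration of $\Gamma_+\cM$ jumps only at rational numbers (see \cite[Sec.~1]{BMS06}).

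\section{Proofs}\label{sec-proofs}

We begin with a relative form of the Budur--Musta\c{t}\u{a}--Saito theorem which allows real exponents.

\begin{prop}\label{prop-relative}
Let $q\colon Z\to Y$ be as in Section~\ref{subsec-Hodge}. Let $u=\prod h_k^{c_k}$, where $c_k\in\R$ and the $h_k$ are rational functions on $Z$ whose zeros and poles lie in an SNC divisor $S$, which may be empty. Put $\cN=\omega_Z(*S)u$ and $\cM=\cH^0q_+\cN$. Let $\zeta\neq0$ be a rational $d$-form such that $|\zeta u|^2$ is locally integrable on $Z$. Then
\[\nu_f([\zeta u])=\sup\{\lambda\mid|\zeta u|^2|\fra|^{-2\lambda}\text{ is locally integrable on }Z\}.\]
\end{prop}
\begin{proof}
Integrability forces $\zeta$ to be regular outside $S$, so $\zeta u$ is a section of $\cN$. Let $\lambda_0$ be the supremum. If $\fra=\cO_X$, both sides are infinite. Otherwise $\lambda_0$ is finite, and a log resolution shows that integrability fails at $\lambda=\lambda_0$.

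We first show that $\nu_f([\zeta u])\geq\lambda_0$. Let $\rho\colon Z'\to Z$ be a log resolution of $S$ and $\fra\cO_Z$. Let $S'$ be the union of $\rho^{-1}(S)$ and the zero locus of $\fra\cO_{Z'}$. For each component $E$ of $S'$ we have $A_E(\zeta)+\ord_E(u)\geq\lambda_0\ord_E(\fra)$. The connection $\cO\cdot u$ splits at every point, with $\phi=0$. By Lemma~\ref{lem-SNC}(2) and \ref{V2}, we have $\nu_f(\zeta u)\geq\lambda_0$ in $\omega_{Z'}(*S')u$, and hence in its submodule $\cN'=\omega_{Z'}(*\rho^{-1}S)u$. Over $Z\setminus S$, the trace $\cH^0\rho_+\omega_{Z'}\to\omega_Z$ gives a morphism $\cH^0\rho_+\cN'\to\cN$, which extends to $Z$ by adjunction. It sends $[\zeta u]$ to $\zeta u$. Now apply \ref{V3} to $\rho$, then \ref{V1}, and then \ref{V3} to $q$.

For the reverse inequality, let $\mathfrak C_Z$ be the right $\cD_Z$-module of top-degree currents on $Z^{\rm an}$. We define a $\cD$-linear map $\cN^{\rm an}\to\mathfrak C_Z$ by the usual regularization (compare \cite{Sab05}). Locally, let $S=\{x_1\cdots x_k=0\}$, and send a section $\xi$ to the value at $s=0$ of the meromorphic continuation of
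\[i^{d^2}|x_1\cdots x_k|^{2s}\,\xi\wedge\overline{\zeta u}.\]
There is no pole at $s=0$. Indeed, $\overline{\zeta u}$ is an antiholomorphic form times $\prod\bar x_j^{b_j}$ with all $b_j>-1$. The continuation is obtained by integrating by parts in the $\bar x_j$, and this introduces only the denominators $s+b_j+l$ with $l\geq1$. It follows that the value at $s=0$ does not depend on the equation chosen for $S$. The map is $\cD$-linear, because differentiating $|x_1\cdots x_k|^{2s}$ produces $s$ times a family which is again holomorphic at $0$. It sends $\zeta u$ to $|\zeta u|^2$.

Pushforward of currents gives a $\cD_Y$-linear map $\cH^0q_+\mathfrak C_Z\to\mathfrak C_Y$. To see this, compute $q_+\mathfrak C_Z$ by the relative Spencer complex, whose terms are fine sheaves. The rule $C\otimes P\mapsto(q_*C)P$ kills the boundaries by the chain rule. Applying the same construction to $\Gamma$, we obtain a $\cD$-linear map from $\Gamma_+\cM$ to currents on $Y\times\A^r$. It sends $[\zeta u]$ to $\Gamma_*\mu$, where $\mu=q_*|\zeta u|^2$ is a positive measure.

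Take an equation \eqref{eq-bfunction} for $[\zeta u]$ on the affine variety $Y\times\A^r$, such that the roots of $b$ have real part at most $-\nu_f([\zeta u])$. Choose a test function $\chi\geq0$ on $Y$ with $\int\chi|f|^{-2\lambda_0}d\mu=\infty$. For $\re s\gg0$, evaluate the image of the equation on $\chi|t|^{2s}$. As $\theta|t|^{2s}=s|t|^{2s}$, we get
\[b(s)\int\chi|f|^{2s}\,d\mu=\int P(\chi|t|^{2s})\big|_{t=f}\,d\mu.\]
The integral on the left is holomorphic for $\re s>-\lambda_0$. It tends to $+\infty$ as $s$ decreases to $-\lambda_0$ along the real axis. Since $P\in V^1\cD$, the integrand on the right is $O(|f|^{2\re s+1})$, locally uniformly in $s$. So the right side is holomorphic for $\re s>-\lambda_0-\frac12$. Hence $b(-\lambda_0)=0$, which gives $\nu_f([\zeta u])\leq\lambda_0$.
\end{proof}

Next we construct a fibration whose fiber volumes have prescribed singularities.

\begin{lem}\label{lem-fibration}
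Let $\frb=(g_0,\dots,g_N)$ be a non-zero fractional ideal, with $N\geq1$, and let $m\geq3$. There are a smooth variety $Z$ of dimension $n+N+m-2$, a projective surjection $q\colon Z\to X$, and a $\C(X)$-linear injection $\eta\mapsto\zeta(\eta)$ from rational $n$-forms on $X$ to rational top-degree forms on $Z$, with the following properties.
\begin{enumerate}
\item There is a constant $C>0$ with $C^{-1}|\eta|^2|\frb|^{-2/m}\leq q_*|\zeta(\eta)|^2\leq C|\eta|^2|\frb|^{-2/m}$.
\item The map $\zeta$ identifies $\cJ(\omega_X,\frb^{1/m})$ with $q_*\omega_Z$.
\end{enumerate}
The same holds on any resolution of $Z$.
\end{lem}
\begin{proof}
Let $y_1,\dots,y_N$ be affine coordinates on $\PP^N$, and put
\[\ell=g_0+\sum_{i=1}^Ng_iy_i,\qquad Q=1+\sum_{i=1}^Ny_i^{m(N+1)-1}.\]
Let $Z$ be any smooth birational model, projective over $X$, of the hypersurface
\[z_1^m+\dots+z_{m-1}^m=\ell Q\]
in $X\times\A^N_y\times\A^{m-1}_z$. Put $\gamma=z_1^{1-m}dz_2\wedge\dots\wedge dz_{m-1}$ and $\zeta(\eta)=\eta\wedge dy\wedge\gamma$.

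The substitution $z=(\ell Q)^{1/m}z'$ identifies a general fiber over $X\times\A^N$ with an open subset of the Fermat hypersurface of degree $m$ in $\PP^{m-1}$. It turns $\gamma$ into $(\ell Q)^{-1/m}$ times a fixed generator of the canonical bundle of that hypersurface. So the integral of $|dy\wedge\gamma|^2$ over these fibers is a constant multiple of $|\ell Q|^{-2/m}|dy|^2$. As $\ell Q$ is a section of $\cO(m(N+1))$, this is a constant multiple of
\begin{equation}\label{eq-density}
\|\ell\|^{-2/m}\|Q\|^{-2/m}\,dV,
\end{equation}
where the norms and the volume form are those of the Fubini--Study metric.

We have $\|\ell\|\leq|\frb|$, and $\|Q\|$ is bounded. This gives the lower bound in (1). Since $4/m<2$ and $Q$ defines a smooth hypersurface in $\PP^N$, the function $\|Q\|^{-4/m}$ is integrable. By unitary invariance, $\int\|\ell\|^{-4/m}dV$ is a finite constant times $|\frb|^{-4/m}$. The Cauchy--Schwarz inequality now gives the upper bound.

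A rational top-degree form on $Z$ is regular if and only if it is locally square integrable. By (1) and \eqref{eq-analytic}, the form $\zeta(\eta)$ is regular exactly when $\eta\in\cJ(\omega_X,\frb^{1/m})$. Finally, write an arbitrary regular form as $h\zeta(\eta)$ with $h\in\C(Z)$ and $\eta\neq0$. By Fubini's theorem, $h\gamma$ is square integrable on almost every Fermat fiber, so $h$ is constant on these fibers. Thus $h\in\C(X\times\PP^N)$. For almost every point of $X$, the function $h$ is square integrable for \eqref{eq-density}, hence for $dV$, and so it is constant on $\PP^N$. Therefore $h\in\C(X)$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-twisted}]
Write $c=k/m$ with $m\geq3$. After replacing $\frb$ by $\frb^k$, we may assume $c=1/m$. Take $q$ from Lemma~\ref{lem-fibration} and put $M=M(q)$. By Section~\ref{subsec-Hodge} and Lemma~\ref{lem-fibration}(2), the map $\eta\mapsto[\zeta(\eta)]$ is an isomorphism $\cJ(\omega_X,\frb^c)\to F_{\min}\cM$. Apply Proposition~\ref{prop-relative} with $u=1$ and $S=\emptyset$. Together with \ref{V1}, Lemma~\ref{lem-fibration}(1) and \eqref{eq-analytic}, it gives
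\[\nu_f([\zeta(\eta)])=\sup\{\lambda\mid\eta\in\cJ(\omega_X,\frb^c\fra^\lambda)\},\]
which is the assertion. If $c=0$, the same argument applies with $q$ a resolution of $X$ and $\zeta(\eta)=\eta$. In that case $M={\rm IC}^H_X$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-normal}]
Apply Theorem~\ref{thm-twisted} to $\frb_m$ and $c=1/m$. If $\bigoplus\frb_m$ is finitely generated, there is an $m$ with $\frb_{km}=\frb_m^k$ for all $k$. Then $J(\fra^\lambda)=J_m(\fra^\lambda)$ for all $\fra$ and $\lambda$. On a variety of klt type, the section algebra of every Weil divisor is finitely generated, as a consequence of \cite{BCHM10}.
\end{proof}

By taking direct sums, we can replace $\frb^c$ by any real divisor on a resolution.

\begin{prop}\label{prop-anyDivisor}
Let $G$ be an $\R$-divisor on a resolution $W$ of $X$. There are a regular holonomic $\cD_Y$-module $\cM$ and an $\cO_Y$-linear map $\iota\colon\cJ(\omega_X,G)\to\cM$ such that
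\[\nu_f(\iota(\eta))=\sup\{\lambda\mid\eta\in\cJ(\omega_X,G,\fra^\lambda)\}\]
for all $\eta$ and all $\fra\neq0$. If $G$ is a $\Q$-divisor, the pair can be chosen of Hodge type.
\end{prop}
\begin{proof}
Choose a divisor $B$ such that $-B$ is very ample and $G-B$ is ample. Write $G=B-\sum r_kC_k$ with $r_k>0$ and $-C_k$ very ample, taking the $r_k$ rational if $G$ is a $\Q$-divisor. There are fractional ideals with $\frb\cO_W=\cO_W(-B)$ and $\frc_k\cO_W=\cO_W(-C_k)$. Let $u_i$ run over the products $\prod_kh_k^{r_k}$, where $h_k$ belongs to a fixed finite set of non-zero generators of $\frc_k$. Then $\ord_E(G)=\max_i\ord_E(B-\dv u_i)$ for all $E$, and so
\[\cJ(\omega_X,G,\fra^\lambda)=\bigcap_i\cJ(\omega_X,B-\dv u_i,\fra^\lambda).\]
On a direct sum, $\nu_f$ is the minimum over the components. It is therefore enough to treat each divisor $B-\dv u_i$ and to take the diagonal map to the direct sum.

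Apply Lemma~\ref{lem-fibration} to $\frb^3$ and $m=3$. Choose $Z$ so that the zeros and poles of the $h_k$ lie in an SNC divisor $S$. The module $\cH^0q_+(\omega_Z(*S)u_i)$ is regular holonomic. The map $\eta\mapsto[\zeta(\eta)u_i]$ has the required property, by Proposition~\ref{prop-relative}, Lemma~\ref{lem-fibration}(1) and \eqref{eq-analytic}.

If the $r_k$ are rational, let $m\geq3$ be a common denominator. Use instead the modules constructed in Theorem~\ref{thm-twisted} for the fractional ideals $u_i^{-m}\frb^m$ and $c=1/m$. We can use the same $N$ for all $i$. These modules then have the same weight and the same first Hodge index, so their direct sum gives a pair of Hodge type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
If the envelope is $\R$-Cartier (resp.\ $\Q$-Cartier), then Lemma~\ref{lem-envelope} and Proposition~\ref{prop-anyDivisor} give a regular holonomic pair (resp.\ a pair of Hodge type). The implication $(2)\Rightarrow(1)$ is trivial.

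Assume now that $\iota\colon J\to\cM$ computes the multiplier ideals of every non-zero ideal. Then
\begin{equation}\label{eq-computes}
\nu_f(\iota(\eta))=\sup\{\lambda\mid\eta\in J(\fra^\lambda)\}>0\qquad\text{for all }\eta\in J.
\end{equation}
By \ref{V1}, we may assume that the image of $\iota$ generates $\cM$. In particular, $\cM$ is supported on $X$.

\smallskip
\emph{Step 1: $\cM$ is generically a connection.} Choose $0\neq g\in\cO(X)$ such that $U=\{g\neq0\}$ is smooth and disjoint from the supports of $K_X$ and $\Delta$. Then $J|_U=\omega_U$. By Kashiwara's equivalence, $\cM$ is given over $U$ by $\omega_U\otimes\cV$ for a coherent left $\cD_U$-module $\cV$. The image of $\iota$ is killed by the ideal of $X$. Hence $\iota(\eta)|_U=\eta\otimes\sigma$ for a fixed section $\sigma$ which generates $\cV$.

By generic freeness, after shrinking $U$ we may assume that the graded pieces of a good filtration on $\cV$ are locally free over $\cO_U$. Let $p\in U$ be a closed point. By \ref{V2} and the hypothesis for $\fra=\frm_p$, there is an equation $b(\theta)\sigma\in V^1\cD_U\cdot\sigma$ along $\{p\}$ with $b\neq0$. The dual of $\cV/\frm_p\cV$ is ${\rm Hom}_{\cD}(\cV,\widehat\cO_{U,p})$. A homomorphism is determined by the image of $\sigma$, and if that image is non-zero, its order of vanishing is a root of $b$. So this space embeds into $\widehat\cO_{U,p}/\frm_p^l$ for large $l$. Thus $\cV$ has finite rank, and it is an integrable connection.

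Choose $\pi\colon W\to X$ and $S$ as in Theorem~\ref{thm-KM}. Put $G=\bK_W$, which is supported on $S$. We will show that $\bK(E)=\ord_E(G)$ for all $E$.

\smallskip
\emph{Step 2: $\sigma$ is bounded by $G$.} Fix $p\in W$, a splitting at $p$, a component $E=E_j$ of $S$ through $p$, and a summand $\alpha$ which is regular along $E$. Fix $m$. Take a resolution on which $E$ is a smooth divisor and $\frb_m$ generates an invertible sheaf $\cO(-mB)$. Apply Lemma~\ref{lem-test} to $B$, $E$ and $g$, obtaining $\fra$, an element $f_1\in\fra$, $\eta$ and $\lambda$. Complete $f_1$ to a system of generators $f$ of $\fra$.

We have $\eta\in J_m(\fra^{\lambda'})$ for all $0\leq \lambda'<\lambda$, so $\nu_f(\iota(\eta))\geq\lambda$ by \eqref{eq-computes}. By Lemma~\ref{lem-blowup}, we have $\nu_{f_1}(\eta\otimes\sigma)\geq\lambda$ at the generic point of $E$. The blow-up of $\fra$ and $W$ have the same local ring at this point, and there $f_1$ is a unit times a positive power of $x_j$. So Lemma~\ref{lem-SNC}(1) and the equality in \eqref{eq-test} give
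\[A_E(\eta)+o_j(\sigma_\alpha)\geq\lambda\ord_E(f_1)=A_E(\eta)-\tfrac1m\ord_E(\frb_m).\]
Thus $o_j(\sigma_\alpha)\geq-\frac1m\ord_E(\frb_m)$ for every $m$. It follows that $o_j(\sigma_\alpha)\geq-\ord_E(G)$.

\smallskip
\emph{Step 3: the envelope is determined on $W$.} Let $E$ be any prime divisor over $X$. Choose a non-zero multiple $g'$ of $g$ such that $\pi$ is an isomorphism over $\{g'\neq0\}$. On a resolution dominating $W$ on which $E$ is smooth, apply Lemma~\ref{lem-test} to the pullback of $G$, to $g'$, and to some $0\neq\eta_1\in J$. We obtain a function $f\in(g')$, a form $\eta\in J$ and $\lambda>0$ with
\begin{equation}\label{eq-step3}
A_{E'}(\eta)-\ord_{E'}(G)\geq\lambda\ord_{E'}(f)\quad\text{for all }E',\text{ with equality for }E'=E.
\end{equation}

Let $W'\to W$ be a log resolution of $f$ which is an isomorphism over $\{f\neq0\}$, and let $S'\subseteq W'$ be the zero locus of $f$. By Step 2 and Lemma~\ref{lem-pullback}, the section $\sigma$ is bounded on $(W',S')$ by the pullback of $G$. Together with \eqref{eq-step3}, this verifies the hypothesis of Lemma~\ref{lem-SNC}(2) at every point. Hence $\nu_f(\eta\otimes\sigma)\geq\lambda$ in the direct image $\cN'$ of $\omega\otimes\cV$ from $W'\setminus S'$ to $W'$.

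Extend $f$ to $Y$. The direct image of $\cN'$ to $Y$ is $\cM[1/f]$, and $[\eta\otimes\sigma]$ is the image of $\iota(\eta)$. By \ref{V3}, this image has $\nu_f\geq\lambda$. As $\nu_f(\iota(\eta))>0$, property \ref{V1} gives $\nu_f(\iota(\eta))\geq\lambda$ in $\cM$ itself. By \eqref{eq-computes}, we have $\eta\in J((f)^{\lambda'})$ for all $0\leq\lambda'<\lambda$. Therefore
\[A_E(\eta)\geq\bK(E)+\lambda\ord_E(f).\]
The equality in \eqref{eq-step3} now gives $\bK(E)\leq\ord_E(G)$. The opposite inequality holds by Lemma~\ref{lem-envelope}. This proves (3).

\smallskip
\emph{Step 4: rationality.} Suppose that the original pair is of Hodge type, so that all finite values of $\nu_f$ are rational. Apply Lemma~\ref{lem-test} on $W$ to $B=G$ and to a component $E$ of $S$. By Lemma~\ref{lem-envelope} and \eqref{eq-computes}, the resulting number $\lambda$ is the order of $\iota(\eta)$ for the $V$-filtration along $\fra$. So $\lambda$ is rational, and hence so is $\ord_E(G)=A_E(\eta)-\lambda\ord_E(\fra)$.
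\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-oneIdeal}]
The condition is necessary because the $V$-filtration of a Hodge module is discrete and has rational jumps. For the converse, by Proposition~\ref{prop-anyDivisor} it suffices to find a $\Q$-divisor $G$ on a resolution with $J(\fra^\lambda)=\cJ(\omega_X,G,\fra^\lambda)$ for all $\lambda\geq0$.

Let $\lambda_1<\dots<\lambda_k=r+1$ consist of $r+1$ and the jumping numbers in $(0,r+1)$. Put $I_i=J(\fra^{\lambda_i-\eps})$ for $0<\eps\ll1$. Choose a resolution $W$ on which $\fra\cO_W=\cO_W(-D)$ and each $I_i$ generates an invertible sheaf $\omega_W(-D_i)$ of rational forms. Let $e$ be a common denominator of the $\lambda_i$. After blowing up further, we may assume that
\[\sum_i\cO_W(-e(D_i-\lambda_iD))=\cO_W(-eP)\]
for a $\Q$-divisor $P$, and that all these divisors are supported on one SNC divisor. Then
\begin{equation}\label{eq-min}
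\ord_E(P)=\min_i\ord_E(D_i-\lambda_iD)\qquad\text{for all }E\text{ over }X.
\end{equation}
Put $G=P+D_{\rm red}$. The coefficients of $P$ outside the support of $D$ are integers. So for $\lambda>0$ and $0<\eps\ll1$ we have $\lfloor G+(\lambda-\eps)D\rfloor=\lceil P+\lambda D\rceil$, and hence
\[\cJ(\omega_X,G,\fra^{\lambda-\eps})=I(\lambda):=\{\eta\mid\dv_W\eta\geq P+\lambda D\}.\]
By right-continuity, it remains to prove that $I(\lambda)=J(\fra^{\lambda-\eps})$ for all $\lambda>0$.

If $\lambda\leq r+1$, then $J(\fra^{\lambda-\eps})=I_i$ for the least $i$ with $\lambda_i\geq\lambda$. This module lies in $I(\lambda)$ because $D_i\geq P+\lambda_iD$. For larger $\lambda$, the inclusion $J(\fra^{\lambda-\eps})\subseteq I(\lambda)$ follows by induction from \eqref{eq-Skoda}.

Conversely, let $\eta\in I(\lambda)$. Fix a small $\eps>0$, and choose $m$ with $I_i=J_m(\fra^{\lambda_i-\eps})$ for all $i$. Given $E$, choose $i$ attaining the minimum in \eqref{eq-min}. Choose $\eta'\in I_i$ generating $\omega_W(-D_i)$ at the generic point of the center of $E$. Then
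\[A_E(\eta)-(\lambda-\eps)\ord_E(\fra)\geq A_E(\eta')-(\lambda_i-\eps)\ord_E(\fra)>\tfrac1m\ord_E(\frb_m).\]
Thus $\eta\in J_m(\fra^{\lambda-\eps})\subseteq J(\fra^{\lambda-\eps})$.
\end{proof}

\section{Examples}\label{sec-examples}

We show that all the cases in Theorem~\ref{thm-main} occur. The following criterion is standard in the theory of nef envelopes \cite{BdFF12}.

\begin{lem}\label{lem-nef}
Let $\pi\colon W\to X$ be a resolution. Let $G\leq\bK_W$ be an $\R$-divisor with $\pi_*G=K_X+\Delta$ such that $-G$ is $\pi$-nef. Then $\bK(E)=\ord_E(G)$ for all $E$.
\end{lem}
\begin{proof}
There is an effective divisor on $W$ whose negative is ample. So $G$ is a limit of $\Q$-divisors $G'\geq G$, supported on a fixed divisor, with $-G'$ ample. For sufficiently divisible $m$, the sheaf $\cO_W(-mG')$ is globally generated and its sections lie in $\frb_m$. Hence $\bK(E)\leq\ord_E(G')$. Pass to the limit, and use Lemma~\ref{lem-envelope} for the opposite inequality.
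\end{proof}

\begin{eg}
Suppose that $K_X+\Delta$ is numerically $\Q$-Cartier in the sense of \cite{BdFFU15}. This means that $K_X+\Delta=\pi_*G$ for a $\pi$-numerically trivial $\Q$-divisor $G$ on a resolution. The negativity lemma gives $\frac1m\dv_W(b)\geq G$ for $0\neq b\in\frb_m$, so Lemma~\ref{lem-nef} applies. Hence one pair of Hodge type computes the multiplier ideals of all ideals. This includes every normal surface.
\end{eg}

In the next two examples, $\Delta=0$. Let $A=C\times C$ for an elliptic curve $C$, and let $C_1,C_2,C_3$ be the classes of the two fibers and of the diagonal. Effective divisors on $A$ are nef, and the nef classes in the span of the $C_i$ form the round cone $\{\xi\mid \xi^2\geq0,\ \xi\cdot(C_1+C_2)\geq0\}$; see \cite[Sec.~1.5]{Laz04}. The ample classes
\[L_1=C_1+C_2,\qquad L_2=C_1+C_3,\qquad H=C_1+2C_2+C_3\]
are linearly independent. Let $\rho\colon A'\to A$ be a double cover branched along a smooth member of $|2H|$, with $K_{A'}=\rho^*H$. If $\rho^*\xi$ has a non-zero section, then $2\xi$ is effective, so $\xi$ is nef.

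\begin{eg}
This is a variant of the example in \cite{Urb12}. Let $W$ be the total space of $\rho^*L_1^{-1}$, and let $W\to X$ contract the zero section $E$. Then $K_W+E$ is linearly equivalent to the pullback of $K_{A'}$, and
\[\frb_m\cong\bigoplus_aH^0\big(A',\rho^*(aL_1-mH)\big).\]
Viewed as sections of $-m(K_W+E)$, the non-zero elements of degree $a$ vanish to order $a$ along $E$. Since $(xL_1-H)^2=2x^2-10x+10$, the class $xL_1-H$ is nef exactly when $x\geq x_0=(5+\sqrt5)/2$, and it is ample for $x>x_0$. So $\bK_W=K_W+(1+x_0)E$.

The restriction of $-\bK_W$ to $E$ is the nef class $\rho^*(x_0L_1-H)$. By Lemma~\ref{lem-nef}, the envelope is $\R$-Cartier, and it is not $\Q$-Cartier. So the multiplier ideals on this threefold are computed by a regular holonomic module, but not by a pair of Hodge type.
\end{eg}

\begin{eg}
Let $W$ be the total space of $\rho^*L_1^{-1}\oplus\rho^*L_2^{-1}$, and let $W\to X$ contract the zero section. Then $X$ is a normal fourfold with an isolated singularity. By \cite[Thm.~1.4]{Gra16}, the jumping numbers of every ideal on $X$ are discrete.

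The resolution is small, and we can take for $K_W$ the pullback of a divisor in the class $\rho^*(H+L_1+L_2)$. Hence
\[\frb_m\cong\bigoplus_{a,b\geq0}H^0\big(A',\rho^*((a-m)L_1+(b-m)L_2-mH)\big).\]
For coprime positive integers $w=(w_1,w_2)$, let $E_w$ be the exceptional divisor of the weighted blow-up of the zero section. The description of $\frb_m$ gives
\[\bK(E_w)=\min_{(x,y)\in\Pi}(w_1x+w_2y),\qquad\Pi=\{(x,y)\in\R^2_{\geq0}\mid(x-1)L_1+(y-1)L_2-H\text{ is nef}\}.\]

The set $\Pi$ is closed, convex and stable under addition of $\R^2_{\geq0}$. It contains $(x,x)$ for large $x$, but it does not contain the origin. The classes in its definition lie in an affine plane not containing $0$, which meets the boundary of the nef cone along a nonsingular conic. So the boundary of $\Pi$ contains an arc of this conic, and $w\mapsto\bK(E_w)$ is not piecewise linear.

On the other hand, any $\R$-divisor $G$ on a resolution is a real linear combination of divisors defined by fractional ideals. Hence $w\mapsto\ord_{E_w}(G)$ is piecewise linear, with finitely many pieces. The envelope is therefore not $\R$-Cartier. By Theorem~\ref{thm-main}, no coherent $\cD_Y$-module computes the multiplier ideals of all ideals on $X$.
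\end{eg}

\end{document}
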